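\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf 1}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\de}{\delta_D}
\newcommand{\Lo}{\phi(-\Delta|_D)}
\newcommand{\PD}{P_D^\phi}
\newcommand{\dn}{\partial_{\mathbf n}}

\title{A monotone iteration for the semilinear Dirichlet problem for subordinate spectral Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bio\v{c}i\'c's existence and uniqueness theorem for the equation $\Lo u=f(x,u)$ with a non-positive nonlinearity and a measure on the boundary. The solution is the limit of one explicit decreasing sequence. No fixed point theorem, compactness argument or Kato inequality is needed, and $\phi$ may be any unbounded Bernstein function. The same sequence gives the other three existence theorems of Bio\v{c}i\'c's paper.
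\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 35J61, 35R11; Secondary 47H07, 60J35

\medskip\noindent
{\bf Keywords and phrases}: semilinear equations, subordinate spectral Laplacian, monotone iteration, resolvent

\section{Introduction}

This note concerns the boundary value problem
\begin{equation}\label{problem}
\begin{array}{rcll}
\Lo u(x)&=&f(x,u(x))&\quad\text{in }D,\\
\frac{u}{\PD\sigma}&=&\zeta&\quad\text{on }\partial D,
\end{array}
\end{equation}
where $D$ is a bounded $C^{1,1}$ domain in $\R^d$, $d\ge2$, $\phi$ is a Bernstein function, $\Delta|_D$ is the Dirichlet Laplacian, and $\zeta$ is a finite signed measure. The symbol $\PD$ stands for the Poisson integral of $\Lo$, and $\sigma$ for the surface measure. Both lines of \eqref{problem} are understood in the weak dual sense of \cite{Bio}, recalled in Definition \ref{d:semilinear}. The standing hypothesis on the nonlinearity is the following.

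\medskip\noindent
{\bf (F)} The function $f:D\times\R\to\R$ is continuous in $t$ and satisfies $|f(x,t)|\le\rho(x)\Lambda(|t|)$, with $\rho\ge0$ locally bounded on $D$ and $\Lambda:[0,\infty)\to[0,\infty)$ non-decreasing.
\medskip

Abatangelo and Dupaigne \cite{AD} solved \eqref{problem} for the spectral fractional Laplacian and continuous boundary data. Bio\v{c}i\'c \cite{Bio} treated measure data and complete Bernstein functions with weak scaling at infinity. His main existence theorem, \cite[Theorem 5.10]{Bio}, says that \eqref{problem} has a continuous solution if $f\le0$, $f(\cdot,0)=0$, $\zeta\ge0$, and $\rho\Lambda(\PD\zeta)$ is integrable against the distance to the boundary. The solution is unique if $f$ is non-increasing in $t$.

The proof in \cite{Bio} has several stages. Kato's inequality is derived from a pointwise formula for $\Lo$. Together with Schauder's theorem, it gives a method of sub- and supersolutions for $\zeta=0$. Then $\PD\zeta$ is shown to have the mean-value property, by way of the conjugate Bernstein function, and is approximated by Green potentials. A second compactness argument passes to the limit. The recent extension \cite{BW} to other spectral operators follows the same route.

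There are also several general frameworks for equations with a monotone nonlinearity. Bogdan and Hansen \cite{BH} use the domination principle and Schauder's theorem, Huynh and Nguyen \cite{HN} use compactness of the Green operator and Kato's inequality, and Klimsiak and Rozkosz \cite{KR} use backward stochastic differential equations. Already for the Laplacian, the usual treatment of a merely continuous $f$ rests on Schauder's theorem \cite{CS,MP}, with Zorn's lemma for maximal solutions \cite{DS}.

We replace all these stages by one iteration. Let $R_n=(n+\Lo)^{-1}$. After truncating $f$ to a function $F$ and subtracting $\PD\zeta$ from the unknown, we put
\begin{equation}\label{scheme}
u_n=R_n\Big[\sup_{s\le u_{n-1}}\big(F(\cdot,s)+ns\big)\Big].
\end{equation}
The supremum makes each step order preserving, whatever the regularity of $F$, and the sequence decreases. Its limit solves the equation because $F$ is continuous and $\sum 1/n=\infty$. This is Proposition \ref{p:iteration}. The limit dominates every subsolution, which gives both its positivity and uniqueness. We thus obtain \cite[Theorem 5.10]{Bio} in full as Theorem \ref{t:main}. The remaining existence results, \cite[Theorems 5.9, 5.14 and 5.16]{Bio}, follow by changing the truncation; see Theorems \ref{t:subsuper} and \ref{t:small}.

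The ingredients of \eqref{scheme} are classical. Monotone iteration with a fixed shift, which needs a one-sided Lipschitz condition, is the method of Amann \cite{Am} and Sattinger \cite{Sa}; see \cite{ArD} for a version in ordered Banach spaces. The supremum is a one-sided Pasch--Hausdorff envelope, and Lepeltier and San Mart\'in \cite{LSM} used such envelopes to construct extremal solutions of backward equations with continuous coefficients. Steps of size $1/n$ occur in Mann's iteration for continuous maps of an interval \cite{Ma,FM}. Sub- and supersolutions defined through resolvents and supermedian functions appear in \cite{Kl}. Our contribution is to let the shift and the envelope vary together along a single sequence, which we have not seen done before.

Section \ref{s:prelim} derives what we need about the resolvent and the Poisson kernel from classical properties of the Dirichlet heat kernel. Section \ref{s:linear} turns the weak formulation into an integral equation, and Section \ref{s:semilinear} contains the iteration and the theorems. No result of \cite{Bio} is used.

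\paragraph{Notation.}
We write $\de(x)=\mathrm{dist}(x,\partial D)$, and $\dn$ for the outer normal derivative. All functions are Borel, and relations between integrable functions hold almost everywhere. For a function $F$ on $D\times\R$, $F(u)$ denotes the function $x\mapsto F(x,u(x))$. Positive constants $c$ may change from line to line, and $a\asymp b$ means $c^{-1}a\le b\le ca$. As usual, $\wedge$ and $\vee$ denote minimum and maximum, and $t^+=t\vee0$.

\section{Preliminaries}\label{s:prelim}

\subsection{Assumptions}
Throughout, $\phi$ is the Laplace exponent of a subordinator $(S_s)_{s\ge0}$, that is, $\mathbb E\,e^{-\lambda S_s}=e^{-s\phi(\lambda)}$; see \cite[Chapter 5]{SSV}. We assume only that $\phi$ is unbounded. This is implied by the lower scaling condition assumed in \cite{Bio}.

Let $p_D$ be the heat kernel of $\Delta|_D$ and $(P_t^D)$ its semigroup. Let $(\varphi_j)$ be an orthonormal basis of eigenfunctions of $-\Delta|_D$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ and $\varphi_1>0$. We use the following classical facts.
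\begin{itemize}
\item[(i)] The kernel $p_D$ is non-negative, continuous and symmetric. For every $t>0$ we have $P_t^D\varphi_j=e^{-\lambda_jt}\varphi_j$, $\sum_je^{-\lambda_jt}<\infty$ and $p_D(t,x,y)=\sum_je^{-\lambda_jt}\varphi_j(x)\varphi_j(y)$; see \cite{CZ,Da}.
\item[(ii)] Each $\varphi_j$ belongs to $C^1(\overline D)$ and vanishes on $\partial D$ \cite[Theorem 8.34]{GT}. By Hopf's lemma, $\varphi_1\asymp\de$.
\item[(iii)] For $t>0$ and $x,y\in D$,
\begin{equation}\label{heat}
p_D(t,x,y)\le c_1\,\de(x)\de(y)\,t^{-d/2-1}e^{-c_2|x-y|^2/t};
\end{equation}
see \cite[Theorem 3.1]{So} and \cite[Theorem 4.6.9]{Da}.
\end{itemize}
We work in the space $\LL=L^1(D,\de(x)dx)$, with the equivalent norm $\|g\|=\int_D|g|\varphi_1\,dx$.

\subsection{Green function and resolvent}
For $n=0,1,2,\dots$ let $U_n(dt)=\int_0^\infty e^{-ns}\,\mathbb P(S_s\in dt)\,ds$. Then
\begin{equation}\label{laplace}
\int e^{-\lambda t}\,U_n(dt)=\frac1{n+\phi(\lambda)},\qquad\lambda>0.
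\end{equation}
Letting $\lambda\to\infty$ shows that $U_n(\{0\})=0$, and comparing Laplace transforms gives
\begin{equation}\label{conv}
U_0=U_n+n\,U_n*U_0.
\end{equation}
The resolvent of $\Lo$ consists of the positive operators $R_ng=\int_0^\infty P_t^Dg\;U_n(dt)$. In particular, $G:=R_0$ is the Green operator, denoted by $G_D^\phi$ in \cite{Bio}, and its kernel is
\[
G(x,y)=\int_0^\infty p_D(t,x,y)\,U_0(dt).
\]
By \eqref{laplace}, symmetry and Tonelli's theorem,
\begin{equation}\label{norm}
R_n\varphi_1=\frac{\varphi_1}{n+\phi(\lambda_1)},\qquad
\|R_ng\|=\frac{\|g\|}{n+\phi(\lambda_1)}\quad\text{for }g\ge0,
\end{equation}
where both norms may be infinite. Thus $R_n$ is bounded on $\LL$.

\begin{lem}\label{l:resolvent}
Let $w,g\in\LL$ and $n\ge0$. Then $w=Gg$ if and only if $w=R_n(g+nw)$.
\end{lem}
\begin{proof}
By \eqref{conv} and the semigroup property, $(I-nR_n)G=R_n$. By \eqref{norm}, $nR_n$ has norm less than $1$, so $I-nR_n$ is injective. Hence $w=Gg$ is equivalent to $(I-nR_n)w=R_ng$.
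\end{proof}

\subsection{Poisson kernel}
The next lemma uses the eigenfunction expansion up to the boundary, as does the appendix of \cite{Bio}.

\begin{lem}\label{l:kernel}
The function $K(x,y)=G(x,y)/\de(y)$ extends continuously to the set $\{(x,y)\in D\times\overline D:x\ne y\}$. For each $r>0$ it is bounded on $\{|x-y|\ge r\}$.
\end{lem}
\begin{proof}
By (ii) and the mean value theorem along normal segments, each $\varphi_j/\de$ extends continuously to $\overline D$. For $s>0$, \eqref{heat} gives $|\varphi_j|=e^{\lambda_js}|P_s^D\varphi_j|\le c(s)e^{\lambda_js}\de$. Hence the $j$-th term of
\[
\frac{p_D(t,x,y)}{\de(y)}=\sum_je^{-\lambda_jt}\varphi_j(x)\frac{\varphi_j(y)}{\de(y)}
\]
is at most $c(s)e^{-\lambda_j(t-2s)}$ in absolute value. The choice $s=t/3$ shows that the sum extends continuously to $D\times\overline D$. The choice $s=1$ shows that it is at most $ce^{-\lambda_1t}$ for $t\ge3$. For $t\le3$ and $|x-y|\ge r$ it is bounded, by \eqref{heat}. So on $\{|x-y|\ge r\}$ it is at most $c(r)e^{-\lambda_1t}$ for all $t>0$. This bound is $U_0$-integrable by \eqref{laplace}, and dominated convergence applies.
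\end{proof}

It follows that the Poisson kernel $\PD(x,z):=-\dn G(x,\cdot)(z)$ exists and equals $K(x,z)$ for $x\in D$, $z\in\partial D$. We set $\PD\zeta(x)=\int_{\partial D}\PD(x,z)\,\zeta(dz)$.

\begin{lem}\label{l:poisson}
Let $\zeta$ be a finite signed measure on $\partial D$ and $h=\PD\zeta$. Then $h\in C(D)\cap\LL$. If $\zeta\ge0$, then $0\le nR_nh\le h$ for all $n\ge0$.
\end{lem}
\begin{proof}
Continuity follows from Lemma \ref{l:kernel}. For $y\in D$, \eqref{norm} and \eqref{conv} give
\[
\|K(\cdot,y)\|=\frac{\varphi_1(y)}{\phi(\lambda_1)\de(y)}\le c,\qquad nR_n[K(\cdot,y)]\le K(\cdot,y).
\]
By Fatou's lemma both inequalities persist for $y\in\partial D$. Integrate them against $|\zeta|(dy)$.
\end{proof}

\section{Linear Dirichlet problem}\label{s:linear}

\begin{defn}\label{d:linear}
Let $g\in\LL$ and let $\zeta$ be a finite signed measure on $\partial D$. A function $u\in L^1_{loc}(D)$ is a weak solution of the linear problem with data $(g,\zeta)$ if
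\begin{equation}\label{weak}
\int_Du\psi\,dx=\int_Dg\,G\psi\,dx-\int_{\partial D}\dn G\psi\,d\zeta,\qquad\psi\in C_c^\infty(D).
\end{equation}
\end{defn}

\begin{prop}\label{p:linear}
The only weak solution with data $(g,\zeta)$ is $u=Gg+\PD\zeta$. It belongs to $\LL$, and it is continuous in $D$ if $g$ is locally bounded.
\end{prop}
\begin{proof}
Let $\psi\in C_c^\infty(D)$. Since $G\psi(y)/\de(y)=\int_D\psi(x)K(x,y)\,dx$, Lemma \ref{l:kernel} gives
\[
-\dn G\psi(z)=\int_D\psi(x)\PD(x,z)\,dx,\qquad z\in\partial D.
\]
Also $G|\psi|\le c\varphi_1$ by \eqref{norm}. By Fubini's theorem, the right-hand side of \eqref{weak} therefore equals $\int_D(Gg+\PD\zeta)\psi\,dx$. This proves the formula for $u$, and $u\in\LL$ by \eqref{norm} and Lemma \ref{l:poisson}.

Let $g$ be locally bounded and let $V$ be open with $\overline V\subset D$. Then $|g\1_V|\le c\varphi_1$, so the continuous functions $P_t^D(g\1_V)$ are bounded by $ce^{-\lambda_1t}$. Hence $G(g\1_V)$ is continuous. The remainder $\int_{D\setminus V}K(\cdot,y)g(y)\de(y)\,dy$ is continuous in $V$ by Lemma \ref{l:kernel}, and $\PD\zeta$ is continuous by Lemma \ref{l:poisson}.
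\end{proof}

\section{Semilinear Dirichlet problem}\label{s:semilinear}

We use the notion of solution from \cite[Definition 5.1]{Bio}.

\begin{defn}\label{d:semilinear}
A function $u\in L^1_{loc}(D)$ is a weak solution of \eqref{problem} if $f(u)\in\LL$ and \eqref{weak} holds with $g=f(u)$.
\end{defn}

From now on $h=\PD\zeta$. By Proposition \ref{p:linear}, $u$ is a weak solution exactly when
\begin{equation}\label{integral}
f(u)\in\LL\qquad\text{and}\qquad u=h+Gf(u).
\end{equation}
Under (F), a locally bounded solution has $f(u)$ locally bounded. It is therefore continuous after modification on a null set.

\subsection{Monotone iteration}

\begin{prop}\label{p:iteration}
Let $h,k\in\LL$, and let $F:D\times\R\to\R$ be continuous in $t$ with $|F(x,t)|\le k(x)$. There is $u\in\LL$ such that $u=h+GF(u)$, and such that $v\le u$ for every $v\in\LL$ satisfying
\begin{equation}\label{sub}
v-h\le R_n\big(F(v)+n(v-h)\big),\qquad n=0,1,2,\dots
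\end{equation}
In particular, $v\le u$ whenever $v=h+Gg$ with $g\in\LL$ and $g\le F(v)$.
\end{prop}

\begin{proof}
Replacing $F(x,t)$ by $F(x,h(x)+t)$, we may assume that $h=0$. For $n\ge1$ put
\[
F_n(x,t)=\sup_{s\le t}\big(F(x,s)-n(t-s)\big).
\]
This function is Borel, since rational values of $t-s$ suffice. It has three properties:
\begin{itemize}
\item[(a)] $-k\le F\le F_{n+1}\le F_n\le k$;
\item[(b)] $t\mapsto F_n(x,t)+nt$ is non-decreasing;
\item[(c)] $F_n(x,t_n)\to F(x,t)$ whenever $t_n\to t$.
\end{itemize}
The first two are immediate. For (c), note that only points with $t-s\le2k(x)/n$ matter in the supremum, and use the continuity of $F(x,\cdot)$.

\medskip\noindent
\textit{Step 1: the sequence.} Let $g_0=k$ and $u_0=Gk$. For $n\ge1$ define elements of $\LL$ by
\[
u_n=R_n\big(F_n(u_{n-1})+nu_{n-1}\big),\qquad g_n=F_n(u_{n-1})+n(u_{n-1}-u_n).
\]
Then $u_n=R_n(g_n+nu_n)$, so $u_n=Gg_n$ by Lemma \ref{l:resolvent}.

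Suppose that $g_{n-1}\ge F_n(u_{n-1})$, which is true for $n=1$. By Lemma \ref{l:resolvent} and the positivity of $R_n$,
\[
u_{n-1}=R_n(g_{n-1}+nu_{n-1})\ge u_n.
\]
Now (b) and (a) give $g_n\ge F_n(u_n)\ge F_{n+1}(u_n)$. By induction, $(u_n)$ is non-increasing and $g_n\ge-k$. Hence $u_n\ge-Gk$, and $u_n$ converges a.e.\ and in $\LL$ to some $u$.

\medskip\noindent
\textit{Step 2: the limit is a solution.} By (a), (c) and dominated convergence, $F_n(u_{n-1})\to F(u)$ in $\LL$. Since the sequence is monotone,
\[
\sum_{n\ge1}\|u_{n-1}-u_n\|=\|u_0-u\|<\infty.
\]
The harmonic series diverges, so $n\|u_{n-1}-u_n\|\to0$ along a subsequence. Along it $g_n\to F(u)$ in $\LL$, and $u_n=Gg_n$ yields $u=GF(u)$.

\medskip\noindent
\textit{Step 3: comparison.} Let $v$ satisfy \eqref{sub}. The case $n=0$ gives $v\le Gk=u_0$. If $v\le u_{n-1}$, then by (a) and (b)
\[
v\le R_n\big(F_n(v)+nv\big)\le R_n\big(F_n(u_{n-1})+nu_{n-1}\big)=u_n.
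\]
Thus $v\le u$. Finally, if $v=Gg$ with $g\le F(v)$, then $v$ satisfies \eqref{sub} by Lemma \ref{l:resolvent}.
\end{proof}

\subsection{Non-positive nonlinearities}

The following theorem contains \cite[Theorem 5.10]{Bio}.

\begin{thm}\label{t:main}
Let $f\le0$ satisfy {\rm(F)} and $f(\cdot,0)=0$. Let $\zeta$ be a finite non-negative measure on $\partial D$ with $\rho\Lambda(\PD\zeta)\in\LL$. Then \eqref{problem} has a weak solution $u\in C(D)\cap\LL$. It satisfies $0\le u\le\PD\zeta$ and dominates every weak solution. If $f$ is non-increasing in $t$, it is the only weak solution.
\end{thm}

\begin{proof}
Apply Proposition \ref{p:iteration} with
\[
F(x,t)=f\big(x,t^+\wedge h(x)\big),\qquad k=\rho\Lambda(h).
\]
Since $F\le0$, the resulting function $u$ satisfies $u\le h$. For $v=0$ we have $F(v)=0$, so \eqref{sub} reads $nR_nh\le h$, which is Lemma \ref{l:poisson}. Hence $u\ge0$. It follows that $F(u)=f(u)$, so $u$ satisfies \eqref{integral}. It is locally bounded, and therefore has a continuous version.

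Let $v$ be any weak solution. Then $v=h+Gf(v)\le h$. Thus $f(v)=F(v)$ where $v\ge0$, and $f(v)\le0=F(v)$ elsewhere. Proposition \ref{p:iteration} gives $v\le u$. If $f$ is non-increasing in $t$, then
\[
0\le u-v=G\big(f(u)-f(v)\big)\le0.\qedhere
\]
\end{proof}

\begin{rem}
The scaling conditions of \cite{Bio} also serve there to describe the boundary behaviour of potentials, and so to interpret the boundary condition as a limit. That description is not part of the existence theorems, and we do not claim it for general $\phi$.
\end{rem}

\subsection{Other nonlinearities}

Theorem \ref{t:main} is now proved. To obtain the other results of \cite{Bio}, we add a form of the classical domination principle.

\begin{lem}\label{l:max}
Let $g\in\LL$ and $w=Gg$. If $g\le0$ on $\{w\ge0\}$, then $w\le0$. Consequently, \eqref{problem} has at most one weak solution when $f$ is non-increasing in $t$.
\end{lem}
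\begin{proof}
Let $e_n=\1_{\{w<0\}}(g+nw)^+$. Then $0\le e_n\le|g|$ and $e_n\to0$ a.e., so $\|e_n\|\to0$. Since $g+nw\le nw^++e_n$, Lemma \ref{l:resolvent} gives $w^+\le R_n(nw^++e_n)$. By \eqref{norm},
\[
\big(n+\phi(\lambda_1)\big)\|w^+\|\le n\|w^+\|+\|e_n\|.
\]
Cancelling $n\|w^+\|$ and letting $n\to\infty$, we get $w^+=0$. For two solutions $u$ and $v$, apply this to $g=\pm(f(u)-f(v))$.
\end{proof}

For $\zeta=0$, the next statement is the method of sub- and supersolutions of \cite[Theorem 5.9]{Bio}.

\begin{thm}\label{t:subsuper}
Let $f$ satisfy {\rm(F)} and let $\zeta$ be a finite signed measure. Suppose that $\underline u=h+G\underline g$ and $\overline u=h+G\overline g$ belong to $\LL\cap L^\infty_{loc}(D)$, and that
\[
\underline u\le\overline u,\qquad\underline g\le f(\underline u),\qquad f(\overline u)\le\overline g,\qquad k:=\rho\Lambda(|\underline u|\vee|\overline u|)\in\LL.
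\]
Then \eqref{problem} has a least and a greatest weak solution between $\underline u$ and $\overline u$. Every solution between $\underline u$ and $\overline u$ has a continuous version. If $f$ is non-increasing in $t$, the weak solution is unique.
\end{thm}
\begin{proof}
Since $\overline g+k\ge0$ and $G(\overline g+k)\in\LL$, \eqref{norm} shows that $\overline g\in\LL$. Likewise $\underline g\in\LL$. Let $u$ be given by Proposition \ref{p:iteration} for $F(x,t)=f\big(x,(t\vee\underline u(x))\wedge\overline u(x)\big)$. It dominates $\underline u$ and every solution between $\underline u$ and $\overline u$.

We have $u-\overline u=G(F(u)-\overline g)$, and $F(u)=f(\overline u)\le\overline g$ on $\{u\ge\overline u\}$. So $u\le\overline u$ by Lemma \ref{l:max}. Hence $F(u)=f(u)$, and $u$ is the greatest solution. The least one is obtained by passing to $-f(x,-t)$ and $-\zeta$. Continuity follows from local boundedness, and uniqueness from Lemma \ref{l:max}.
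\end{proof}

Part (a) below contains \cite[Theorem 5.14]{Bio}, without its sign and monotonicity assumptions on $f$. Part (b) contains \cite[Theorem 5.16]{Bio}. Its choice of the constant $C$ is the one made there, following \cite{BJK}.

\begin{thm}\label{t:small}
Let $f$ satisfy {\rm(F)}, let $\zeta$ be a finite signed measure, and put $H=\PD|\zeta|$.
\begin{itemize}
\item[\rm(a)] If $G(\rho\Lambda(2H))\le H$, then \eqref{problem} has a continuous weak solution with $|u-h|\le H$. In particular, $u\ge0$ when $\zeta\ge0$.
\item[\rm(b)] Suppose that $G\rho$ and $G(\rho\Lambda(2H))$ are bounded. Let $m>0$, and assume that $m$ is small enough or that $\Lambda(t)/t\to0$ as $t\to\infty$. Then \eqref{problem}, with $mf$ in place of $f$, has a continuous weak solution with $|u|\le C+H$ for some constant $C$.
\end{itemize}
In both cases the weak solution is unique if $f$ is non-increasing in $t$.
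\end{thm}
\begin{proof}
In case (a) let $m=1$, $b=H$ and $k=\rho\Lambda(2H)$. In case (b) let $b=C$ and $k=m\rho\,(\Lambda(2C)+\Lambda(2H))$, where $C>0$ is chosen so that $Gk\le C$. One can take $C=1$ if $m$ is small, and $C$ large if $\Lambda(t)/t\to0$.

In both cases $Gk\le b\in\LL$, so $k\in\LL$ by \eqref{norm}. Moreover, $|mf(x,t)|\le k(x)$ whenever $|t-h(x)|\le b(x)$. Apply Proposition \ref{p:iteration} to
\[
F(x,t)=mf\big(x,(t\vee(h-b)(x))\wedge(h+b)(x)\big).
\]
The resulting $u$ satisfies $|u-h|\le Gk\le b$, so $F(u)=mf(u)$. Thus $u$ is a weak solution. It is locally bounded, and therefore has a continuous version. Uniqueness is Lemma \ref{l:max}.
\end{proof}

\end{document}
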